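\documentclass[12pt,a4paper,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Fs}{\mathscr{F}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\Ms}{\mathscr{M}}
\newcommand{\PCob}{{\underline\Omega}}
\newcommand{\Nv}{\mathrm{N}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\bl}{\mathrm{Bl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\snc}{\mathrm{snc}}
\newcommand{\colim}{\mathrm{colim}}
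\newcommand{\hook}{\hookrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\title{Bivariant algebraic cobordism has only one relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that bivariant algebraic cobordism is the set of cycles modulo cobordisms over the projective line. The double point relations, the snc relations, the relations that force Euler classes to be nilpotent, and even the group completion are superfluous. In particular, the bivariant ideal that Annala showed to be independent of the base ring is zero, and his modified theories agree with the unmodified ones, which answers a question of his. The resulting theory is defined on all quasi-compact and quasi-separated derived schemes, and it is universal among additive stably oriented bivariant theories in which the points $0$ and $\infty$ of $\Pb^1$ have the same class. We show that every such theory satisfies the projective bundle formula, and we find the optimal vanishing range for products of its Chern classes.
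\end{abstract}

\tableofcontents

\section{Introduction}

In topology, a cobordism class is represented by a manifold, and two manifolds have the same class when they are the ends of a family. Definitions of algebraic cobordism are more complicated. Families of smooth varieties over $\Pb^1$ do not give enough relations, so Levine and Morel \cite{LM} imposed a formal group law by hand. Levine and Pandharipande \cite{LP} showed that in characteristic 0 it can be traded for the double point relations. Lowrey and Sch\"urg \cite{LS} then admitted quasi-smooth derived schemes as cycles. Their presentation includes a formal group law as well as the \emph{snc relations}, which express the class of a strict normal crossing divisor in terms of its strata.

The bivariant theory, which originates in \cite{An1}, exists in several versions. Over a Noetherian ring $A$ of finite Krull dimension, Annala and Yokura \cite{AY} used the double point relations to define universal precobordism $\PCob^*_A$. This theory was expected to lack relations and to give the wrong homology theory \cite[Introduction]{An2}, so bivariant algebraic cobordism was defined as the quotient $\Omega^*_A = \PCob^*_A/\langle \Rc^\snc_A \rangle$ by the snc relations. The main theorem of \cite{An3} describes the ideal $\langle \Rc^\snc_A \rangle$ without reference to $A$, and deduces that $\Omega^*_A(X \to Y)$ does not depend on $A$. This leads to theories $\PCob^\bullet$ and $\Omega^\bullet$ on the $\infty$-category $\Cc_a$ of separated, finite dimensional Noetherian derived schemes with an ample family of line bundles. Euler classes of vector bundles were not known to be nilpotent on $\Cc_a$. The projective bundle formula was therefore proved only for further quotients $\PCob'^\bullet$ and $\Omega'^\bullet$, and \cite[Question 3.32]{An3} asks whether $\PCob^\bullet = \PCob'^\bullet$.

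Later work gives generation by classical cycles after inverting the residual characteristic \cite{An4}, a universal property of precobordism in terms of a weak projective bundle formula \cite[Chapter 6]{An5}, a rational comparison of the cobordism rings with $\mathrm{MGL}$ \cite{AHI}, and a sketch of the computation for local rings \cite{Bu}. To our knowledge it settles neither this question nor the relation between $\PCob^\bullet$ and $\Omega^\bullet$. We show that all these theories coincide, and that families over $\Pb^1$ suffice to define them.

\subsection{Summary of results}

Let $X \to Y$ be any morphism of quasi-compact and quasi-separated (qcqs) derived schemes. A \emph{cycle} on $X \to Y$ is a projective morphism $V \to X$ such that $\Lb_{V/Y}$ has Tor-amplitude at most 1. We write $\Nv(X \to Y)$ for the \emph{set} of cycles modulo the equivalence relation generated by $W_0 \sim W_\infty$, where $W$ is a cycle on $\Pb^1 \times X \to Y$. The following theorem strengthens the base independence theorem \cite[Theorem 3.7 and Corollary 3.8]{An3}.

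\begin{thm*}[Corollary \ref{GroupCor} and Theorem \ref{ComparisonThm}]
Disjoint union makes $\Nv(X \to Y)$ an Abelian group. If $X$ and $Y$ lie in $\Cc_a$, then this group coincides with each of
$$\PCob^\bullet(X \to Y), \quad \Omega^\bullet(X \to Y), \quad \PCob'^\bullet(X \to Y), \quad \Omega'^\bullet(X \to Y).$$
Moreover, $\langle \Rc^\snc_A \rangle = 0$ for every Noetherian ring $A$ of finite Krull dimension.
\end{thm*}

\noindent The coefficients are integral and there is no assumption on the characteristic. The main geometric observation concerns a family with special fibre $D_1 + D_2$. After a quadratic base change and a resolution, this fibre becomes a chain $D_1 + P + D_2$, where $P$ is the $\Pb^1$-bundle occurring in the double point relation. The nonreduced divisor $D_1 + 2P + D_2$ then deforms in two ways: to $D_1 \sqcup D_2$, and to the disjoint union of $P$ and the general fibre.

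Our second result removes the Noetherian, dimension, separatedness and ampleness hypotheses. It also replaces the lists of axioms in the universal properties \cite[Theorem 3.16, Corollary 3.20 and Theorem 3.31]{An3} by one equation.

\begin{thm*}[Theorem \ref{UnivThm}]
On qcqs derived schemes, $\Nv$ is the universal additive stably oriented bivariant theory $\Bb$ satisfying
$$[0] = [\infty] \in \Bb(\Pb^1 \to pt).$$
In every such theory, Euler classes of vector bundles of positive rank are nilpotent, those of line bundles obey a formal group law, and the double point and snc relations hold.
\end{thm*}

Finally, the projective bundle formula, proved in \cite[Theorem 4.6]{An3} for quotients of $\PCob'^\bullet$, follows from the same equation.

\begin{thm*}[Theorems \ref{PBFThm} and \ref{VanishingThm}]
Let $\Bb$ be any additive stably oriented bivariant theory on qcqs derived schemes with $[0] = [\infty]$. If $E$ is a vector bundle of rank $r \geq 1$ on $X$, then the powers of $e(\Oc(1))$ give an isomorphism
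$$\Bb(X \to Y)^{\oplus r} \cong \Bb(\Pb(E) \to Y).$$
If $X_\cl$ is Noetherian of dimension $d$, then every product of Chern classes on $X$ of total degree greater than $d$ vanishes.
\end{thm*}

\noindent In the theory of motivic spectra the implication runs the other way: $\Pb^1$-homotopy invariance is deduced in \cite{AHI} from an unoriented form of the projective bundle formula.

\subsection{Conventions}

Derived schemes are qcqs. Fibre products, fibres, intersections and vanishing loci are derived. We write $X_\cl$ for the truncation of $X$, $Z(s)$ for the vanishing locus of a section $s$, and $X_s$ for its complement. Vector bundles have constant rank, and $\Pb(E)$ parametrizes line subbundles of $E$. Tor-amplitude is indexed homologically. We abbreviate $[V \to X]$ to $[V]$ when the morphism is clear. Gradings are suppressed: our comparison maps are the identity on cycles, so they preserve the grading whenever there is one.

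\section{Background}

\subsection{Derived algebraic geometry}

If $s$ is a section of a line bundle $\Ls$ on $X$ and $\Fc$ is quasi-coherent, then
\begin{equation}\label{LocEq}
\colim_k \, \Gamma(X; \Fc \otimes \Ls^{\otimes k}) \simeq \Gamma(X_s; \Fc).
\end{equation}
This is clear when $X$ is affine, and follows in general by Mayer--Vietoris. We call $\Ls$ \emph{ample} if $X$ is covered by affine opens $X_s$, with $s$ a section of a positive power of $\Ls$. It is \emph{relatively ample} for a morphism if it is ample over every affine open of the target. The usual permanence properties (compare \cite[Section 2.1.1]{An3}) rest only on \eqref{LocEq}, so they hold for qcqs derived schemes. Namely, ampleness passes to quasi-compact opens; relative ampleness is local on the target and stable under base change; and if $\Ms$ is $f$-ample and $\Ls$ is ample, then $\Ms \otimes f^*\Ls^{\otimes n}$ is ample for $n \gg 0$.

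A morphism is \emph{projective} if it is proper, almost of finite presentation, and has a relatively ample line bundle. A proper morphism to a Noetherian derived scheme is almost of finite presentation exactly when its source is Noetherian \cite[Proposition 3.1.5]{Lu}, so this extends the definition of \cite{An3}. A morphism is \emph{formally quasi-smooth} if its cotangent complex has Tor-amplitude at most 1. Both classes are stable under composition and base change.

A \emph{divisor} will mean a virtual Cartier divisor, or equivalently a line bundle with a section. Divisors are added by taking tensor products. We need the following facts about the blow up of a derived regular embedding $C \hook X$ of positive codimension, with exceptional divisor $\Ec$. See \cite[Section 4.1]{KR} and \cite[Theorem 2.34 and Proposition 2.36]{An3}.
\begin{enumerate}
\item[(B1)] The morphism $\bl_C(X) \to X$ is projective, quasi-smooth, and an equivalence away from $C$. It is an equivalence if $C$ is a divisor. We have $\Ec \simeq \Pb(\Nc_{C/X})$ and $\Oc(-\Ec)\vert_\Ec \simeq \Oc(1)$, and $\Ec_\cl$ is the classical inverse image of $C_\cl$.
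\item[(B2)] If $C = Z(s)$ for a section $s$ of a vector bundle $E$, then on $\bl_C(X)$ the section $s$ factors through a line subbundle $\Oc(\Ec) \subset E$.
\item[(B3)] The fibre of $\bl_{0 \times C}(\Pb^1 \times X)$ over $0$ is the sum of $\bl_C(X)$ and the exceptional divisor $\Pb(\Nc_{C/X} \oplus \Oc)$. The latter restricts to $\Ec$ on the former.
\end{enumerate}

Our cobordisms will be pulled back from classical schemes with a torus action. Let a split torus $T$ act on a finite type $\Zb$-scheme $S$. Given $V \to [S/T]$ and an equivariant morphism $Q \to S$ of finite type, put
$$Q_V := V \times_{[S/T]} [Q/T].$$
Invariant effective Cartier divisors on $Q$ pull back to divisors on $Q_V$, compatibly with sums.

\begin{lem}\label{ModelLem}
Suppose that $V \to [S/T] \times Y$ is formally quasi-smooth. This holds whenever $S$ is smooth over $\Zb$ and $V \to Y$ is formally quasi-smooth.
\begin{enumerate}
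\item If $Q \to S$ is proper and has a linearized relatively ample line bundle, then $Q_V \to V$ is projective.
\item If $Q$ is a local complete intersection over $\Zb$, then $Q_V \to Y$ is formally quasi-smooth.
\end{enumerate}
\end{lem}
\begin{proof}
For smooth $S$ the cotangent complex of $[S/T]$ has Tor-amplitude in $[-1,0]$, so the preliminary assertion follows from the transitivity triangle. Part 1 follows by base change. In part 2, the morphism $Q_V \to [Q/T] \times Y$ is formally quasi-smooth by base change, and the cotangent complex of $[Q/T]$ has Tor-amplitude in $[-1,1]$.
\end{proof}

\subsection{The bivariant cobordism theories}\label{TheoriesSubSect}

We use the bivariant formalism of \cite[Section 2]{An2}. Let $\Fs$ be the functoriality on qcqs derived schemes in which projective morphisms are confined, all Cartesian squares are independent, and formally quasi-smooth morphisms are specialized. The same choices on $\Cc_a$, and on the category $\Cc_A$ of Noetherian quasi-projective derived $A$-schemes, give the functorialities $\Fs_a$ and $\Fs_A$ of \cite{An3}. A derived scheme projective over an object of $\Cc_a$ or $\Cc_A$ belongs to the same category \cite[Propositions 2.13 and 2.16]{An3}. The following notions therefore do not depend on which category we work in.

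\begin{defn}
A \emph{cycle} on $X \to Y$ is a projective morphism $V \to X$ with $V \to Y$ formally quasi-smooth, taken up to equivalence over $X$. A \emph{cobordism} is a cycle $W$ on $\Pb^1 \times X \to Y$.
\end{defn}

For a cobordism $W$, the morphism $W \to \Pb^1 \times Y$ is formally quasi-smooth because $\Pb^1$ is smooth. Hence the fibres $W_0$ and $W_\infty$ are cycles on $X \to Y$.

Cycles are pushed forward by composition and pulled back by base change. The product of a cycle $V$ on $X \to Y$ and a cycle $V'$ on $Y \to Y'$ is $V \times_Y V'$. The orientation of a formally quasi-smooth morphism is $1_{X/Y} = [X \to X]$. Let $\Mc$ be the bivariant theory obtained by group completing cycles under disjoint union. By Yokura's formal argument \cite{Yo} (see \cite[Theorem 3.11]{An3}), every additive stably oriented theory $\Bb$ receives a unique orientation preserving Grothendieck transformation from $\Mc$. It sends $f: V \to X$ to $f_*(1_{V/Y})$. The theories to be compared are the following quotients of $\Mc$.

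\emph{Precobordism.} The theories $\PCob^\bullet$ and $\PCob^*_A$ are defined by the \emph{double point relations}
\begin{equation}\label{DPEq}
[W_\infty] + [\Pb_{D_1 \cap D_2}(\Oc(D_1) \oplus \Oc)] = [D_1] + [D_2],
\end{equation}
where $W$ is a cobordism and $W_0 \simeq D_1 + D_2$ as divisors on $W$. We have exchanged the roles of $0$ and $\infty$ relative to \cite{An3}. In these theories the Euler class of a tensor product of line bundles is given by a formal group law $F(x,y) = x + y + xy\,G(x,y)$.

\emph{Cobordism over $A$.} Let $W \to Y$ be formally quasi-smooth and let $D \simeq n_1D_1 + \cdots + n_rD_r$ be a divisor on $W$, with all $n_i > 0$. For nonempty $I \subset \{1,\dots,r\}$, let $\iota^I: D_I \to D$ be the inclusion of $\bigcap_{i \in I} D_i$. Write
$$[n_1]_F x_1 +_F \cdots +_F [n_r]_F x_r = \sum_{I \neq \emptyset} F_I \prod_{i \in I} x_i,$$
where $F_I$ involves only the variables indexed by $I$. The \emph{snc relation} is
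\begin{equation}\label{SNCEq}
1_{D/Y} = \sum_{I \neq \emptyset} \iota^I_* \Big( F_I\big(e(\Oc(D_1)), \dots, e(\Oc(D_r))\big) \bullet 1_{D_I/Y} \Big).
\end{equation}
It is an equation on $D \to Y$, and not merely on $W \to Y$. The ideal $\langle \Rc^\snc_A \rangle$ is generated by the cases in which $Y = \Spec(A)$, $W$ is smooth, and $D$ has strict normal crossings over $A$.

\emph{Cobordism on $\Cc_a$.} Let $\Vc = [\{xy = 0\}/\Gb_m^2]$, and let $V \to \Vc \times Y$ be formally quasi-smooth. Then $x$ and $y$ are sections of line bundles $\Ls_1$ and $\Ls_2$ on $V$. Denote by $V_1$, $V_2$ and $\iota: V_{12} \to V$ the pullbacks of the two axes and of the origin. The theory $\Omega^\bullet$ is the quotient of $\PCob^\bullet$ by the pushforwards of the \emph{decomposition relations} \cite[Definition 3.18]{An3}
\begin{equation}\label{DecEq}
1_{V/Y} = [V_1] + [V_2] + \iota_* \Big( G\big(e(\Ls_1), e(\Ls_2)\big) \bullet 1_{V_{12}/Y} \Big).
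\end{equation}

\emph{The modified theories.} For a vector bundle $E$ of positive rank on $X \in \Cc_a$, the sequence $e(E)^n \bullet [\Pb(E \oplus \Oc)]^n$ in $\PCob^\bullet(X)$ is eventually constant, with value $\epsilon_{E,X}$. The theories $\PCob'^\bullet$ and $\Omega'^\bullet$ are the quotients of $\PCob^\bullet$ and $\Omega^\bullet$ by the ideal generated by these classes \cite[Section 3.3]{An3}.

\section{Bivariant cobordism from one relation}

This section derives all the above relations from the following definition.

\begin{defn}
The \emph{naive cobordism} $\Nv(X \to Y)$ is the set of cycles on $X \to Y$ modulo the equivalence relation generated by $W_0 \sim W_\infty$ for cobordisms $W$. We put $\Nv(X) := \Nv(X \to X)$.
\end{defn}

Pushforward, pullback, and disjoint union or product with a fixed cycle take cobordisms to cobordisms. Thus $\Nv$ is a bivariant theory with values in commutative monoids, and $\Nv(X)$ is a commutative semiring. For $f: X' \to X$ projective and formally quasi-smooth, composition defines $f_!: \Nv(X') \to \Nv(X)$. It satisfies the projection and base change formulas on the level of cycles.

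If $s$ and $s'$ are sections of a vector bundle $E$ on a cycle $V$, then $Z(t_0s + t_1s') \hook \Pb^1 \times V$ is a cobordism between $Z(s)$ and $Z(s')$. In particular, the \emph{Euler class} $e(E) := [Z(s)] \in \Nv(X)$ of a vector bundle on $X$ does not depend on $s$.

We prove the double point relations in Section \ref{DPSubSect}, nilpotence of Euler classes in Section \ref{NilpSubSect}, and the snc relations in Section \ref{SNCSubSect}. The comparison theorem follows in Section \ref{CompSubSect}.

\subsection{The double point relations}\label{DPSubSect}

The threefold below is Atiyah's simultaneous resolution of the ordinary double point \cite{At}. It is also the local model for the first of Li's expanded degenerations \cite{Li}. Our cobordism is a divisor in it.

\begin{cons}\label{ModelCons}
Let $R$ be the total space of $\Oc(-1)^{\oplus 2}$ over $\Pb^1_\Zb$, with homogeneous coordinates $a,b$ of degree $1$ and $q,r$ of degree $-1$. Consider the functions
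$$x = ra, \qquad y = qb, \qquad s = qa - rb.$$
Let $\Gb_m$ act on $a,b,q,r$ with weights $1,0,-1,0$. Then $x,y,s$ have weights $1,-1,0$, and $R$ is an equivariant scheme over $\Ab^2 = \Spec(\Zb[x,y])$.

Let $H = \{qr = 0\} \subset R$. On its component $\{r = 0\}$ we have $x = 0$ and $(y,s) = (qb,qa)$, so this component is the blow up of the $(y,s)$-plane at the origin. Likewise, $\{q = 0\}$ is the blow up of the $(x,s)$-plane at the origin. The components meet only over $s = 0$. Consequently the morphism
$$(s, x, y, [a:b]): H \to \Ab^1 \times \Ab^2 \times \Pb^1$$
is finite, and over $s \neq 0$ the scheme $H$ is the constant family with fibre $\{x = 0\} \sqcup \{y = 0\}$. Extend it as a constant family across $s = \infty$, and call the result $\overline H$. On the two components $[a:b]$ equals $[1 : y/s]$ and $[-x/s : 1]$, so the displayed morphism extends to a finite equivariant morphism $\overline H \to \Pb^1 \times \Ab^2 \times \Pb^1$. Thus $\overline H$ is a local complete intersection, equivariantly projective over $\Pb^1 \times \Ab^2$, and
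\begin{equation}\label{HInftyEq}
\overline H_\infty = \{x = 0\} \sqcup \{y = 0\}.
\end{equation}

Next let $R_0 = \{s = 0\} \subset R$. Since $a$ and $b$ have no common zero, on $R_0$ we have $r = pa$ and $q = pb$ for a unique $p$ of degree $-2$. So $R_0$ is the total space of $\Oc(-2)$. It carries the functions
$$x = pa^2, \qquad y = pb^2, \qquad u := pab,$$
and $u$ is invariant. These exhibit $R_0$ as the blow up of the cone $K = \{xy = u^2\}$ at its vertex, with exceptional divisor $\{p = 0\} \cong \Pb^1$. The function $s$ is a nonzerodivisor on $H$, and $qr = pu$ on $R_0$. Hence the derived fibre of $\overline H$ over $0$ is the divisor
\begin{equation}\label{HZeroEq}
\overline H_0 = \{p = 0\} + \{u = 0\} \subset R_0.
\end{equation}
\end{cons}

\begin{thm}\label{DPThm}
The double point relations \eqref{DPEq} hold in the monoid $\Nv(X \to Y)$.
\end{thm}
\begin{proof}
Let $t$ be the coordinate on $\Pb^1 - \infty$ and put $U = W - W_\infty$. On $U$, the divisors $D_1$ and $D_2$ are cut out by a section $x$ of $\Oc(D_1)$ and a section $y$ of its dual, with $xy \simeq t$. This defines a morphism $U \to [\Ab^2/\Gb_m]$ over $\Ab^1$, along which we pull back Construction \ref{ModelCons}.

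By Lemma \ref{ModelLem}, $\overline H_U$ is formally quasi-smooth over $Y$ and projective over $\Pb^1 \times U$. Since $xy = 0$ on $\overline H$, its image lies in $\Pb^1 \times W_0$, which is closed in $\Pb^1 \times W$. It is therefore projective over $\Pb^1 \times W$, and hence over $\Pb^1 \times X$. By \eqref{HInftyEq}, this cobordism gives
\begin{equation}\label{FirstHalfEq}
[D_1] + [D_2] = [(\overline H_0)_U].
\end{equation}

Let $W^{(2)}$ be the base change of $W$ along the morphism $\Pb^1 \to \Pb^1$ given by $t = u^2$. It is projective and quasi-smooth over $W$, and its open part $u \neq \infty$ is $K_U$. The morphism $(R_0)_U \to K_U$ is an equivalence over $u \neq 0$. We may thus glue $(R_0)_U$ to the part $u \neq 0$ of $W^{(2)}$ to obtain $W' \to W^{(2)}$. The curve $\{p = 0\}$ lies over the origin of $\Ab^2$, and its coordinate $a/b$ has weight 1. It therefore pulls back to a divisor
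$$P \simeq \Pb_{D_1 \cap D_2}(\Oc(D_1) \oplus \Oc)$$
on $W'$, supported over $u = 0$. The morphism $W' \to W^{(2)}$ is projective, with $\Oc(-P)$ relatively ample, and $W' \to Y$ is formally quasi-smooth by Lemma \ref{ModelLem}. So $W'$ is a cycle on $X \to Y$.

Let $W'_0$ and $W'_\infty$ be the fibres of $u: W' \to \Pb^1$. By \eqref{HZeroEq} we have $(\overline H_0)_U \simeq P + W'_0$. The divisors $P + W'_0$ and $P + W'_\infty$ are vanishing loci of sections of the same line bundle, so they are cobordant. Finally, $P$ is disjoint from $W'_\infty \simeq W_\infty$, whence
$$[(\overline H_0)_U] = [P] + [W_\infty].$$
Comparing with \eqref{FirstHalfEq} finishes the proof.
\end{proof}

\begin{cor}\label{GroupCor}
Let $B \hook \Pb^1_\Zb$ be the vanishing locus of the zero section of $\Oc(-1)$. Then $[V] + [V \times B] = 0$ for every cycle $V$. In particular, $\Nv(X \to Y)$ is a group.
\end{cor}
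\begin{proof}
It suffices to treat $V = X = Y = \Spec(\Zb)$. Make $W = \Pb^1$ a cobordism by means of the constant map with value $0$. Then $W_\infty$ is empty, and $W_0$ is the vanishing locus of the zero function. This function is the product of a homogeneous coordinate and the zero section of $\Oc(-1)$, so $W_0 \simeq \Spec(\Zb) + B$. The intersection of the two summands is the vanishing locus of the zero function on $\Spec(\Zb)$. Theorem \ref{DPThm} now gives $1 + [B] = e(\Oc)\,[\Pb^1] = 0$.
\end{proof}

\begin{rem}
Chains of cobordisms cannot be replaced by single cobordisms. Over a field $k$, the cycle $\Spec(k) \sqcup B_k$ has class zero. A cobordism having it as a fibre is \'etale over $\Pb^1_k$ at one point. Being proper, it is surjective, so none of its fibres is empty.
\end{rem}

\subsection{Nilpotence of characteristic classes}\label{NilpSubSect}

We show here that a characteristic class of a vector bundle agrees with that of the trivial bundle, up to a cycle which avoids any given trivializing open.

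\begin{defn}
A \emph{characteristic class over $S$} assigns an element $\theta(E_1, \dots, E_m) \in \Nv(X)$ to every morphism $X \to S$ and every tuple of vector bundles of prescribed ranks on $X$. It is required to be invariant under equivalences and compatible with pullbacks along $S$-morphisms.
\end{defn}

The next lemma is a Taylor formula for such classes. The deformation in its proof is the one used in \cite[Section 6.2]{AY} and \cite[Lemma 4.1]{An3}.

\begin{lem}\label{TaylorLem}
Let $\theta$ be a characteristic class of $m$ line bundles over $S$. There are characteristic classes $\partial_i\theta$ over $S$ such that
$$\theta(\Ls_1, \dots, \Ls_m) = \theta(\Oc, \dots, \Oc) + \sum_{i=1}^m e(\Ls_i)\, \partial_i\theta(\Ls_1, \dots, \Ls_m).$$
Moreover, there is a power series $\hat\theta \in \Nv(S)[[x_1, \dots, x_m]]$ such that
$$\theta(\Ls_1, \dots, \Ls_m) = \hat\theta\big(e(\Ls_1), \dots, e(\Ls_m)\big)$$
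whenever the classes $e(\Ls_i)$ are nilpotent.
\end{lem}
\begin{proof}
Suppose first that $m = 1$. Let $D \hook X$ be the vanishing locus of the zero section of $\Ls$, and let $W = \bl_{0 \times D}(\Pb^1 \times X)$. By (B1) and (B3), $W_0$ is the sum of a copy of $X$ and the exceptional divisor $P = \Pb_D(\Ls \oplus \Oc)$, and these meet in $D$. The line bundle $\Ls(-P)$ restricts to $\Ls$ on $W_\infty$, to $\Oc$ on the copy of $X$ in $W_0$, and to $\Ls(1)$ on $P$. Theorem \ref{DPThm}, applied to the graph $W \to \Pb^1 \times W$, gives a relation in $\Nv(W \to X)$. Multiplying it by $\theta(\Ls(-P))$ and pushing forward to $X$ yields
$$\theta(\Ls) = \theta(\Oc) + e(\Ls)\, \pi_!\big(\theta(\Ls(1)) - \theta(\Oc)\big),$$
where $\pi: \Pb(\Ls \oplus \Oc) \to X$ is the projection. The coefficient of $e(\Ls)$ is a characteristic class by base change.

For general $m$, apply this to one variable at a time. Applying the resulting formula to the $\partial_i\theta$ and iterating, we find that
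$$\hat\theta = \sum_{n \geq 0} \ \sum_{i_1, \dots, i_n} (\partial_{i_n} \cdots \partial_{i_1}\theta)(\Oc, \dots, \Oc)\, x_{i_1} \cdots x_{i_n}$$
has the required property. Indeed, the remainder after $n$ steps lies in the $n$th power of the ideal generated by the $e(\Ls_i)$.
\end{proof}

For a closed subset $Z \subset X$, let $\Nv_Z(X) \subset \Nv(X)$ consist of the classes of cycles whose image lies in $Z$. This is an ideal, and
$$\Nv_Z(X)\, \Nv_{Z'}(X) \subset \Nv_{Z \cap Z'}(X), \qquad \Nv_\emptyset(X) = 0.$$
A \emph{$Z$-modification} of $X$ is a finite composition of derived blow ups whose centres lie over $Z$.

\begin{lem}\label{ModificationLem}
Let $\pi: X' \to X$ be a $Z$-modification and $\alpha \in \Nv(X)$. If $\pi^*\alpha \in \Nv_{\pi^{-1}Z}(X')$, then $\alpha \in \Nv_Z(X)$.
\end{lem}
\begin{proof}
We may assume that $\pi$ is a single blow up, with centre $C$. In the double point relation given by (B3), all terms other than $[X]$ and $[X']$ lie over $C$. Hence $\pi_!(1) \equiv 1$ modulo $\Nv_Z(X)$, and $\alpha \equiv \alpha\,\pi_!(1) = \pi_!\pi^*\alpha \equiv 0$.
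\end{proof}

The following lemma takes the place of an ample family. In the presence of an ample line bundle one blow up suffices (compare \cite{KST}). In general we use the classical device of separating two closed subsets by blowing up their intersection. By an \emph{ideal} we mean a quasi-coherent ideal of $\pi_0\Oc_X$. For a divisor $D$, we write $I_D$ for the ideal of $D_\cl$.

\begin{lem}\label{PrincipalLem}
Let $I$ be an ideal of finite type on $X$, with zero set $V(I)$. There is a $V(I)$-modification $X' \to X$ on which $I$ generates the ideal of a divisor.
\end{lem}
\begin{proof}
Call a quasi-compact open of $X$ \emph{good} if some line bundle on $X$ is ample on it. Affine opens are good, and so are inverse images of good opens under projective morphisms. We induct on $n$, for all $X$ and $I$ such that $V(I)$ is covered by good opens $U_1, \dots, U_n$. If $n = 0$, take the empty divisor.

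Choose ideals $J_i$ of finite type with $V(J_i) = X - U_i$. The set $V(I + J_1)$ is covered by $n - 1$ good opens. After a $V(I)$-modification we may therefore assume that $I + J_1 = I_{D_1}$ for a divisor $D_1$. The quasi-coherent ideals $I' = (I : I_{D_1})$ and $J'_1 = (J_1 : I_{D_1})$ satisfy
\begin{equation}\label{SeparateEq}
I = I_{D_1}I', \qquad J_1 = I_{D_1}J'_1, \qquad I' + J'_1 = (1).
\end{equation}
Indeed, locally $I_{D_1} = (f)$, which gives the first two equalities. Then $f = f(a + b)$ with $a \in I'$ and $b \in J'_1$. The element $1 - a - b$ annihilates $f$ and so lies in $I'$, which gives the third. On a qcqs scheme, every ideal is the filtered union of its subideals of finite type. We can thus shrink $I'$ and $J'_1$ to ideals of finite type that still satisfy \eqref{SeparateEq}. Since $I = I_{D_1}I'$ and $V(I') \subset V(I)$, it suffices to prove the lemma for $I'$.

Replace $I$ by $I'$ and repeat this for $J_2, \dots, J_n$, pulling back all data at each step. We arrive at divisors $D_i$ and ideals $J'_i$ of finite type with
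$$X - U_i = D_i \cup V(J'_i) \qquad \text{and} \qquad V(I) \cap V(J'_i) = \emptyset$$
as sets, for all $i$. Then $O = \bigcup_i U_i - \bigcup_i V(J'_i)$ is a quasi-compact open neighbourhood of $V(I)$, and $O \cap U_i = O - D_i$.

Let $\Ls_i$ be a line bundle on $X$ which is ample on $U_i$, and hence on $O - D_i$. By \eqref{LocEq}, a section of $\Ls_i^{\otimes m}$ on $O - D_i$ extends, for large $k$, to a section of $\Ls_i^{\otimes m}(kD_i)$ on $O$ that vanishes at all points of $D_i$. It follows that $O$ is covered by finitely many affine opens $O_s$, where each $s$ is a section of a line bundle on $O$.

Let $\Ic$ be the fibre of $\Oc_X \to \pi_0(\Oc_X)/I$, so that $\pi_0\Ic = I$. On each $O_s$ choose finitely many generators of $I$, and use \eqref{LocEq} to extend them to sections of twists of $\Ic$ on $O$. Together they form a section $\sigma$ of a direct sum of line bundles on $O$ whose components generate $I\vert_O$. The image of $Z(\sigma)$ is $V(I)$, which is closed in $X$. Hence $Z(\sigma) \to X$ is a derived regular embedding. By (B1), on its blow up $I$ generates the ideal of the exceptional divisor.
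\end{proof}

\begin{prop}\label{SupportProp}
Let $\theta$ be a characteristic class of bundles of rank $r \geq 1$ over $X$. Let $U \subset X$ be a quasi-compact open with complement $Z$. If $E$ is a vector bundle of rank $r$ on $X$ which is trivial on $U$, then
$$\theta(E) - \theta(\Oc^{\oplus r}) \in \Nv_Z(X).$$
\end{prop}
\begin{proof}
Lemma \ref{ModificationLem} allows us to replace $X$ by any $Z$-modification. By Lemma \ref{PrincipalLem} we may then assume that $Z$ is the support of a divisor $D$. By \eqref{LocEq}, the first vector of a basis of $E\vert_U$ extends to a section $s$ of $E(kD)$ for some $k \geq 1$. The vanishing locus of $s$ lies over $Z$.

If $r = 1$, apply Lemma \ref{TaylorLem} to the class $(\Ls_1, \Ls_2) \mapsto \theta(\Ls_1 \otimes \Ls_2^\vee)$. It shows that $\theta(E) - \theta(\Oc)$ lies in the ideal generated by $e(E(kD)) = [Z(s)]$ and $e(\Oc(kD)) = [kD]$. Both belong to $\Nv_Z(X)$.

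If $r > 1$, blow up $Z(s)$. By (B2) we obtain an exact sequence $0 \to \Ls \to E \to E' \to 0$ with $\Ls$ a line bundle and with $\Ls$ and $E'$ trivial on $U$. Pull it back to $\Pb^1 \times X$ and push it out along the map $\Ls \to \Ls(1)$ given by a homogeneous coordinate. This produces a vector bundle whose fibres over $0$ and $\infty$ are $E$ and $\Ls \oplus E'$. The two restriction maps $\Nv(\Pb^1 \times X) \to \Nv(X)$ agree by the definition of $\Nv$, so
\begin{equation}\label{SplitEq}
\theta(E) = \theta(\Ls \oplus E').
\end{equation}
By the case of rank one and induction on $r$, we have $\theta(\Ls \oplus E') \equiv \theta(\Oc \oplus E') \equiv \theta(\Oc^{\oplus r})$ modulo $\Nv_Z(X)$.
\end{proof}

\begin{thm}\label{NilpThm}
Let $E$ be a vector bundle of rank $r \geq 1$ on $X$, and suppose that $X$ is covered by $n$ quasi-compact opens on which $E$ is trivial. Then $(\theta(E) - \theta(\Oc^{\oplus r}))^n = 0$ for every characteristic class $\theta$ over $X$. In particular, $e(E)^n = 0$.
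\end{thm}
\begin{proof}
By Proposition \ref{SupportProp}, the $n$th power lies in $\Nv_\emptyset(X) = 0$. For the last claim, note that $e(\Oc^{\oplus r}) = 0$.
\end{proof}

The power series expansion of Lemma \ref{TaylorLem} is therefore valid for all line bundles.

\subsection{The formal group law and the snc relations}\label{SNCSubSect}

The difficulty with \eqref{SNCEq} and \eqref{DecEq} is that the cobordisms must map to the divisor itself, so we cannot move it in an ambient scheme. Instead we degenerate the node into its two branches and a singular conic lying over the origin.

Given line bundles $\Ls_1$ and $\Ls_2$ on $X$, let $C(\Ls_1, \Ls_2)$ be the sum of the divisors $\Pb(\Ls_1 \oplus \Oc)$ and $\Pb(\Ls_2 \oplus \Oc)$ on $\Pb(\Ls_1 \oplus \Ls_2 \oplus \Oc)$. Then
$$\gamma(\Ls_1, \Ls_2) := [C(\Ls_1, \Ls_2)] - [\Pb(\Ls_1 \oplus \Oc)] - [\Pb(\Ls_2 \oplus \Oc)] \in \Nv(X)$$
is a characteristic class over $\Spec(\Zb)$.

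\begin{prop}\label{NodeProp}
Let $V \to \Vc \times Y$ be formally quasi-smooth. In the notation of \eqref{DecEq}, we have
$$1_{V/Y} = [V_1] + [V_2] + \iota_*\big(\gamma(\Ls_1, \Ls_2) \bullet 1_{V_{12}/Y}\big) \in \Nv(V \to Y).$$
\end{prop}
\begin{proof}
Blow up $\Pb^1 \times \Ab^2$ along $t = x = y = 0$. Write $t = p\tau$, $x = p\xi$ and $y = p\eta$, where $p$ is the equation of the exceptional divisor. The hypersurface $Q = \{\xi\eta = 0\}$ is $\Gb_m^2$-equivariantly projective over $\Pb^1 \times \{xy = 0\}$. Its fibre over $\infty$ is $\{xy = 0\}$. Its fibre over $0$ is the sum of two effective Cartier divisors. The first, $\{p = 0\}$, is the conic $\xi\eta = 0$ in $\Pb^2$, and it maps scheme theoretically to the origin. The second, $\{\tau = 0\}$, is the disjoint union of the two axes. The first divisor cuts out the origin on each of these axes.

By Lemma \ref{ModelLem}, $Q_V$ is a cobordism on $V \to Y$. Its fibre over $\infty$ is $V$. Its fibre over $0$ is the sum of $D_1 = C(\Ls_1, \Ls_2)\vert_{V_{12}}$ and $D_2 = V_1 \sqcup V_2$. The intersection $D_1 \cap D_2$ consists of two copies of $V_{12}$, on which $\Oc(D_1)$ restricts to $\Ls_2$ and $\Ls_1$ respectively. The claim is now Theorem \ref{DPThm}.
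\end{proof}

Put $G := \hat\gamma \in \Nv(\Spec(\Zb))[[x,y]]$ and $F(x,y) := x + y + xy\,G(x,y)$.

\begin{thm}\label{SNCThm}
The series $F$ is a formal group law, and
$$e(\Ls_1 \otimes \Ls_2) = F\big(e(\Ls_1), e(\Ls_2)\big)$$
for all line bundles $\Ls_1$ and $\Ls_2$. For any $S$, the image of $F$ is the only series over $\Nv(S)$ satisfying this equation on all $\Pb^n \times \Pb^n \times S$. The relations \eqref{SNCEq} and \eqref{DecEq} hold in $\Nv$.
\end{thm}
\begin{proof}
Proposition \ref{NodeProp} is \eqref{DecEq}. It applies to every sum $D' + D''$ of divisors on a formally quasi-smooth $Y$-scheme $W$. Indeed, $W \to [\Ab^2/\Gb_m^2] \times Y$ is formally quasi-smooth by Lemma \ref{ModelLem}, and $D' + D'' \to \Vc \times Y$ is a base change of it. Take $W = Y = X$ and the vanishing loci of the zero sections of $\Ls_1$ and $\Ls_2$. Pushing forward to $X$ gives the formula for $e(\Ls_1 \otimes \Ls_2)$.

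Let $h = e(\Oc(1))$ on $\Pb^n \times S$. Then $h^{n+1} = 0$, and $h^n$ pushes forward to $1 \in \Nv(S)$. Hence $1, h, \dots, h^n$ are linearly independent over $\Nv(S)$. A power series in $m$ variables is therefore determined by its values on the hyperplane classes of the schemes $(\Pb^n)^m \times S$. This proves uniqueness. It also shows that $F$ inherits the formal group law identities from the tensor product.

It remains to prove \eqref{SNCEq}. Let $\Lambda = \Nv(\Spec(\Zb))[[x_1, \dots, x_r]]$ act on $\Nv(D \to Y)$ through $x_i \mapsto e(\Oc(D_i))$. All inclusions into $D$ are taken to be those pulled back from $[\Ab^r/\Gb_m^r]$. For $i \neq j$ we have $x_j[D_i] = [D_i \cap D_j] = x_i[D_j]$. The relations among $x_1, \dots, x_r$ in $\Lambda$ are generated by the Koszul relations, so there is a $\Lambda$-linear map
$$\zeta: (x_1, \dots, x_r) \to \Nv(D \to Y), \qquad x_i \mapsto [D_i].$$
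For a nonzero sum $D' = \sum m_iD_i$ with $0 \leq m_i \leq n_i$, put $\Phi_{D'} = [m_1]_F x_1 +_F \cdots +_F [m_r]_F x_r$. We show by induction on $\sum m_i$ that $[D'] = \zeta(\Phi_{D'})$. This holds for $D' = D_i$. If it holds for $D'$ and $m_i < n_i$, then \eqref{DecEq} gives
\begin{align*}
[D' + D_i] &= [D'] + [D_i] + G(\Phi_{D'}, x_i)\, x_i\, [D'] \\
&= \zeta\big(F(\Phi_{D'}, x_i)\big) = \zeta(\Phi_{D' + D_i}).
\end{align*}
Thus $1_{D/Y} = \zeta(\Phi_D)$. Since $\zeta(F_I \prod_{i \in I} x_i) = F_I\,[D_I]$, this is \eqref{SNCEq}.
\end{proof}

\subsection{Comparison and the universal property}\label{CompSubSect}

We can now prove the first two results of the introduction.

\begin{thm}\label{ComparisonThm}
On $\Cc_a$, the identity on cycles induces isomorphisms of bivariant theories
$$\Nv \cong \PCob^\bullet \cong \Omega^\bullet \cong \PCob'^\bullet \cong \Omega'^\bullet.$$
If $A$ is a Noetherian ring of finite Krull dimension, then $\langle \Rc^\snc_A \rangle = 0$, and $\Nv \cong \PCob^*_A = \Omega^*_A$ on $\Cc_A$.
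\end{thm}
\begin{proof}
Relation \eqref{DPEq} with $D_2$ empty says that $[W_0] = [W_\infty]$, so there is a map $\Nv \to \PCob^\bullet$. By Corollary \ref{GroupCor} and Theorem \ref{DPThm}, $\Nv$ takes values in groups and satisfies \eqref{DPEq}. Hence the identity on cycles also defines an inverse map. The same applies to $\PCob^*_A$.

By the uniqueness in Theorem \ref{SNCThm}, these isomorphisms identify $F$ with the formal group laws used in Section \ref{TheoriesSubSect}. The same theorem then shows that the relations defining $\Omega^\bullet$ and $\Omega^*_A$ already hold in precobordism. Finally, $\epsilon_{E,X}$ is a multiple of arbitrarily high powers of $e(E)$, so it vanishes by Theorem \ref{NilpThm}.
\end{proof}

In particular, the Conner--Floyd and Grothendieck--Riemann--Roch theorems of \cite[Section 4.3]{An3} hold on $\Cc_a$ for the unmodified theories.

\begin{thm}\label{UnivThm}
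For each of the functorialities $\Fs$, $\Fs_a$ and $\Fs_A$, the theory $\Nv$ is the quotient of $\Mc$ by the bivariant ideal generated by the single element
$$[0] - [\infty] \in \Mc(\Pb^1 \to pt).$$
An additive stably oriented theory $\Bb$ receives an orientation preserving Grothendieck transformation from $\Nv$ if and only if $[0] = [\infty]$ in $\Bb(\Pb^1 \to pt)$, and the transformation is then unique. In that case Euler classes in $\Bb$ are independent of the section, they are nilpotent in positive rank, those of line bundles obey a formal group law, and \eqref{DPEq}, \eqref{SNCEq} and \eqref{DecEq} hold in $\Bb$.
\end{thm}
\begin{proof}
By Corollary \ref{GroupCor}, $\Nv$ is the quotient of $\Mc$ by the subgroups generated by the differences $[W_0] - [W_\infty]$. The diagonal of $\Pb^1 \times \Pb^1$ shows that $[0] - [\infty]$ is such a difference. Conversely, let $W$ be a cobordism on $X \to Y$, with projection $f: W \to X$. Let $\delta \in \Mc(\Pb^1 \times Y \to Y)$ be the bivariant pullback of $[0] - [\infty]$. Then
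$$[W_0] - [W_\infty] = f_*\big(1_{W/\Pb^1 \times Y} \bullet \delta\big).$$
This proves the first claim. The second follows from the universal property of $\Mc$. The remaining assertions are the images in $\Bb$ of identities proved above in $\Nv$.
\end{proof}

\section{The projective bundle formula and Chern classes}

In this section $\Bb$ is an additive stably oriented bivariant theory with functoriality $\Fs$, $\Fs_a$ or $\Fs_A$, satisfying $[0] = [\infty]$. It need not be generated by cycles, so the argument of \cite{An3} does not apply. We use instead the method of decomposing the diagonal, familiar from \cite{Be}.

\subsection{The projective bundle formula}

By Theorem \ref{UnivThm}, the group $\Bb(X \to Y)$ is an $\Nv(X)$-module. For a formally quasi-smooth morphism $f: X' \to X$, put $f^!\alpha = 1_{X'/X} \bullet \alpha$. The bivariant axioms imply that these pullbacks commute with pushforwards in Cartesian squares. They also give
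$$f_*\big(f^*(c)\,\alpha\big) = c\,f_*\alpha, \qquad f_*(c\,f^!\alpha) = f_!(c)\,\alpha, \qquad f^!(c\,\alpha) = f^*(c)\,f^!\alpha$$
for classes $c$ in $\Nv$ and $\alpha$ in $\Bb$, whenever the terms are defined. The last formula uses the equality of cycles $1_{X'/X} \bullet c = f^*(c) \bullet 1_{X'/X}$.

\begin{thm}\label{PBFThm}
Let $E$ be a vector bundle of rank $r \geq 1$ on $X$, let $\pi: \Pb(E) \to X$ be the projection, and let $h = e(\Oc(1))$. For every morphism $X \to Y$, the map
$$\Bb(X \to Y)^{\oplus r} \to \Bb(\Pb(E) \to Y), \qquad (\alpha_0, \dots, \alpha_{r-1}) \mapsto \sum_{j=0}^{r-1} h^j\,\pi^!\alpha_j$$
is an isomorphism.
\end{thm}
\begin{proof}
Write $P = \Pb(E)$. The elements $m_k = \pi_!(h^k) \in \Nv(X)$ are characteristic classes of $E$. For the trivial bundle, $m_{r-1} = 1$ and $m_k = 0$ for $k \geq r$. By Theorem \ref{NilpThm}, in general $m_{r-1} - 1$ and the $m_k$ with $k \geq r$ are nilpotent. Hence the matrix $(m_{i+j})_{0 \leq i,j < r}$ has determinant $\pm 1$ modulo nilpotents, and is invertible. Injectivity follows, because
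$$\pi_*\Big(h^i \sum_{j} h^j\,\pi^!\alpha_j\Big) = \sum_{j} m_{i+j}\,\alpha_j.$$

Let $p_1, p_2: P \times_X P \to P$ be the projections and let $Q = E/\Oc(-1)$. The diagonal $\Delta$ is the vanishing locus of the tautological section of $p_1^*\Oc(1) \otimes p_2^*Q$. Apply Lemma \ref{TaylorLem} to the characteristic class $\Ls \mapsto e(\Ls \otimes Q)$ over $P$, regarding $P \times_X P$ as a $P$-scheme via $p_2$. As $h$ is nilpotent, we obtain a finite sum
$$[\Delta] = \sum_{i \geq 0} p_1^*(h^i)\,p_2^*(b_i), \qquad b_i \in \Nv(P).$$
By symmetry, the same holds with $p_1$ and $p_2$ exchanged. Every $\alpha \in \Bb(P \to Y)$ satisfies $\alpha = p_{1*}([\Delta]\,p_2^!\alpha)$, so
\begin{equation}\label{DiagEq}
\alpha = \sum_{i} h^i\,\pi^!\pi_*(b_i\,\alpha) = \sum_{i} b_i\,\pi^!\pi_*(h^i\,\alpha).
\end{equation}
In view of the first equality, surjectivity will follow once we know that $M := \Nv(P)$ equals the $\Nv(X)$-submodule $M_0$ spanned by $1, h, \dots, h^{r-1}$.

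Since $\pi$ is smooth, $M = \Nv(P \to X)$, and \eqref{DiagEq} applies to $M$. In particular, $M$ is spanned by all the powers of $h$. The invertibility of $(m_{i+j})$ gives $M = M_0 \oplus M_1$, where
$$M_1 = \{\alpha \in M : \pi_!(h^i\alpha) = 0 \text{ for } 0 \leq i < r\}.$$
Let $J \subset \Nv(X)$ be the ideal generated by the $m_k$ with $k \geq r$. These are nilpotent and almost all of them vanish, so $J$ is a nilpotent ideal. Since the powers of $h$ span $M$, we have $\pi_!(h^iM) \subset J$ for $i \geq r$. The second expression in \eqref{DiagEq} then shows that $M_1 \subset JM$. Projecting to $M_1$ gives $M_1 = JM_1$, and hence $M_1 = 0$.
\end{proof}

\subsection{Vanishing of Chern classes}

Following Grothendieck, as in \cite[Definition 4.15]{An3}, define the Chern classes $c_i(E) \in \Nv(X)$ of a bundle of rank $r$ by $c_0(E) = 1$ and
$$\sum_{i=0}^r (-1)^i\,c_i(E)\,h^{r-i} = 0 \in \Nv(\Pb(E^\vee)).$$
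They commute with pullbacks, and their images are the Chern classes in $\Bb$.

Suppose that $E$ has a filtration whose graded pieces are line bundles $\Ls_1, \dots, \Ls_r$. The deformation used for \eqref{SplitEq} shows that Euler classes are multiplicative in exact sequences. Since $E^\vee(1)$ has a nowhere vanishing section on $\Pb(E^\vee)$, we get $\prod_j e(\Ls_j^\vee(1)) = 0$. By the formal group law, $h - e(\Ls_j)$ is a multiple of $e(\Ls_j^\vee(1))$. Therefore $\prod_j (h - e(\Ls_j)) = 0$, so $c_i(E)$ is the $i$th elementary symmetric polynomial in the $e(\Ls_j)$. Pullback to a flag bundle is injective by Theorem \ref{PBFThm}. Hence the Whitney sum formula and the equality $c_r(E) = e(E)$ hold for all vector bundles.

\begin{thm}\label{VanishingThm}
Suppose that $X_\cl$ is Noetherian of finite dimension $d$, and let $E_1, \dots, E_k$ be vector bundles on $X$. Then
$$c_{i_1}(E_1) \cdots c_{i_k}(E_k) = 0 \qquad \text{whenever } i_1 + \cdots + i_k > d.$$
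In particular, $e(E)^n = 0$ if $E$ has rank $r$ and $nr > d$.
\end{thm}
\begin{proof}
It is enough to work in $\Nv$. We first treat line bundles. Let $\Ls$ be a line bundle on $X$, and let $f: V \to X$ be a cycle with image in a nonempty closed subset $Z$. Around the generic point of each irreducible component of $Z$, choose an open $U_j \subset X$ which trivializes $\Ls$ and misses the other components. The opens $f^{-1}U_j$ are pairwise disjoint, so $f^*\Ls$ is trivial on their union. Proposition \ref{SupportProp}, applied on $V$, gives
$$e(\Ls)\,[V] = f_!\,e(f^*\Ls) \in \Nv_{Z'}(X), \qquad Z' = Z - \bigcup_j U_j.$$
As $\dim Z' < \dim Z$, every product of $d + 1$ Euler classes of line bundles vanishes.

In general, let $\alpha$ be the product in the statement. Choose a tower of projective bundles $\pi: X' \to X$ on which every $E_j$ has a complete flag. Let $n_1, \dots, n_l$ be the relative dimensions of its stages and $h_1, \dots, h_l$ their hyperplane classes. Then $h_1^{n_1} \cdots h_l^{n_l}\,\pi^*\alpha$ is a sum of products of more than $d + n_1 + \cdots + n_l = \dim X'$ Euler classes of line bundles, so it vanishes. In the proof of Theorem \ref{PBFThm} we saw that $h_j^{n_j}$ pushes forward to a unit on the preceding stage. Pushing down one stage at a time and cancelling these units gives $\alpha = 0$.
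\end{proof}

\begin{rem}
The bound is optimal. On projective $d$-space over a field $k$, the class $c_1(\Oc(1))^d$ pushes forward to $1 \in \Nv(\Spec(k))$. This is nonzero because $\chi(V, \Oc_V)$ is a cobordism invariant.

Nilpotence also fails outside the setting of qcqs derived schemes. Without quasi-compactness, $\Oc(1)$ on $\coprod_d \Pb^d_k$ is a counterexample. On the complex stack $B\mu_2$, the Euler class of the sign character $\sigma$ maps to $1 - \sigma$ in the representation ring, and this element is not nilpotent. The case of algebraic spaces is not treated here.
\end{rem}

\begin{thebibliography}{AHI}

\bibitem[An1]{An1} T. Annala, \emph{Bivariant derived algebraic cobordism}, arXiv:1807.04989.

\bibitem[An2]{An2} T. Annala, \emph{Precobordism and cobordism}, arXiv:2006.11723.

\bibitem[An3]{An3} T. Annala, \emph{Base independent algebraic cobordism}, arXiv:2012.08814.

\bibitem[An4]{An4} T. Annala, \emph{Algebraic Spivak's theorem and applications}, arXiv:2101.04162.

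\bibitem[An5]{An5} T. Annala, \emph{Derived algebraic cobordism}, Ph.D. thesis, University of British Columbia, 2022, arXiv:2203.12096.

\bibitem[AHI]{AHI} T. Annala, M. Hoyois and R. Iwasa, \emph{Algebraic cobordism and a Conner--Floyd isomorphism for algebraic K-theory}, arXiv:2303.02051.

\bibitem[AY]{AY} T. Annala and S. Yokura, \emph{Bivariant algebraic cobordism with bundles}, arXiv:1911.12484.

\bibitem[At]{At} M. F. Atiyah, \emph{On analytic surfaces with double points}, Proc. Roy. Soc. London Ser. A 247 (1958), 237--244.

\bibitem[Be]{Be} A. A. Beilinson, \emph{Coherent sheaves on $\Pb^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978), 214--216.

\bibitem[Bu]{Bu} J. Buchanan, \emph{Algebraic cobordism and the Lazard ring}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem[KST]{KST} S. Kelly, S. Saito and G. Tamme, \emph{On pro-cdh descent on derived schemes}, arXiv:2407.04378.

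\bibitem[KR]{KR} A. A. Khan and D. Rydh, \emph{Virtual Cartier divisors and blow-ups}, arXiv:1802.05702.

\bibitem[LM]{LM} M. Levine and F. Morel, \emph{Algebraic cobordism}, Springer Monographs in Mathematics, Springer, 2007.

\bibitem[LP]{LP} M. Levine and R. Pandharipande, \emph{Algebraic cobordism revisited}, Invent. Math. 176 (2009), 63--130.

\bibitem[Li]{Li} J. Li, \emph{Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. 57 (2001), 509--578.

\bibitem[LS]{LS} P. Lowrey and T. Sch\"urg, \emph{Derived algebraic cobordism}, arXiv:1211.7023.

\bibitem[Lu]{Lu} J. Lurie, \emph{Derived algebraic geometry}, Ph.D. thesis, Massachusetts Institute of Technology, 2004.

\bibitem[Yo]{Yo} S. Yokura, \emph{Oriented bivariant theories, I}, Internat. J. Math. 20 (2009), 1305--1334.

\end{thebibliography}

\end{document}
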